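\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dipierro, Savin and Valdinoci on the
$C^{1,\gamma}$-regularity of the trace of a nonlocal minimal graph near a
boundary jump.

The Lipschitz bound and the H\"older bound for the gradient both come from one
elementary inequality between the positive and negative parts of a supersolution.
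\end{abstract}

\title[The trace of nonlocal minimal graphs]{A short proof of the regularity
of the trace of nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

A graph that minimizes the fractional perimeter in a cylinder need not attain
its exterior datum continuously. It may adhere to the wall of the cylinder and
leave it at a different height, a phenomenon known as stickiness~\cite{DSV17}.
The set along which the graph leaves the wall is its {\em trace}.

Dipierro, Savin and Valdinoci~\cite{DSV26} proved that the trace is of
class~$C^{1,\gamma}$ near every point of stickiness. The purpose of this note is
to give a simpler proof of their theorem.

We work in the setting of~\cite{DSV26}. Let~$s\in(0,1)$ and~$n\ge2$ (for~$n=1$
the trace is a finite set), and put~$N:=n+1+s$. Points of~$\R^{n+1}$ are
written~$X=(X',X_{n+1})$. The $s$-perimeter~\cite{CRS10} of a
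set~$E\subseteq\R^{n+1}$ in a set~$\mathcal U$ is
$$\operatorname{Per}_s(E,\mathcal U):=
\iint_{(E\times E^c)\setminus(\mathcal U^c\times\mathcal U^c)}\frac{dX\,dY}{|X-Y|^{N}}.$$
Take a bounded Lipschitz open set~$\Omega\subset\R^n$, the
cylinder~$\cC:=\Omega\times\R$, and a continuous function~$u_0:\R^n\to\R$. We
assume that~$E$ agrees with the subgraph of~$u_0$ outside~$\cC$ and that, for
each bounded Lipschitz set~$\mathcal U\subseteq\cC$, it
minimizes~$\operatorname{Per}_s(\cdot,\mathcal U)$ among the sets that agree
with it outside~$\mathcal U$. As in~\cite{DSV26}, we start from the fact
that~$E=\{X_{n+1}<u_E(X')\}$, with~$u_E$ uniformly continuous in~$\Omega$;
see~\cite[Theorem~1.1]{DSV16} and the comment at the end of
Appendix~\ref{APP}. If~$u$ is the continuous extension of~$u_E|_\Omega$
to~$\overline\Omega$, the trace is
$$\Gamma:=\{(x,u(x)):\ x\in\partial\Omega\}.$$

\begin{theorem}[$C^{1,\gamma}$-regularity of the trace near a jump]\label{THM}
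Let~$x_0\in\partial\Omega$ be such that~$u(x_0)\ne u_0(x_0)$. Assume
that~$\partial\Omega$ is of class~$C^{2,\alpha}$ near~$x_0$, for
some~$\alpha\in(s,1]$.

Then, in a neighborhood of~$X_0:=(x_0,u(x_0))$, the trace~$\Gamma$ is an
$(n-1)$-dimensional surface of class~$C^{1,\gamma}$, where~$\gamma\in(0,1)$
depends only on~$n$, $s$ and~$\alpha$.
\end{theorem}

The case~$\alpha=1$ gives~\cite[Theorem~1.1]{DSV26}. That paper also assumes
that the exterior datum has finite weighted perimeter, which is not needed here.
We do not revisit its application to points of boundary
continuity~\cite[Theorem~1.2]{DSV26}.

The proof uses two known results, both of which are also used in~\cite{DSV26}.
\begin{itemize}
\item[(I)] {\em Interior regularity.} We have~$u\in C^\infty(\Omega)$,
by~\cite[Theorem~1.1]{CC19}. Hence the Euler--Lagrange equation
of~\cite[Theorem~5.1]{CRS10} holds pointwise: with~$\sigma:=\chi_{E^c}-\chi_E$,
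\begin{equation}\label{EL}
\lim_{\epsilon\searrow0}\int_{\{|Y-X|>\epsilon\}}\frac{\sigma(Y)}{|X-Y|^N}\,dY=0
\qquad\text{for all }X\in\partial E\cap\cC.
\end{equation}
\item[(II)] {\em Regularity at an obstacle}
(\cite[Theorem~1.1]{CDS16}, where our~$s$ is called~$2s$).
Let~$\mathcal B\subset\R^{n+1}$ be a ball and~$\mathcal O$ an open set whose
boundary is of class~$C^{1,\theta}$ in~$\mathcal B$, with~$\theta>\frac{1+s}2$.
Suppose that~$G$ minimizes~$\operatorname{Per}_s(\cdot,\mathcal B)$ among the
sets that contain~$\mathcal O\cap\mathcal B$ and agree with~$G$
outside~$\mathcal B$. If the center of~$\mathcal B$ lies
on~$\partial G\cap\partial\mathcal O$, then~$\partial G$ is a hypersurface of
class~$C^{1,\frac{1+s}2}$ near this point.
\end{itemize}
Statement~(II) gives no regularity for the boundary of the contact set, and this
boundary is the object of Theorem~\ref{THM}.

Our first step is to view~$\partial E$ as a graph over the wall. The gap~$U$
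between the surface and the wall is then a function of~$n$ variables, one of
which is the height, and its derivatives solve a linear equation in~$\{U>0\}$.
The slopes of the level sets of~$U$ are, up to sign, the ratios~$v/w$ of a
horizontal derivative~$v$ to the vertical derivative~$w$. It suffices to
estimate these ratios.

The tool for this is Lemma~\ref{KEY}: if a supersolution is negative at one
point, then a weighted integral of its negative part controls the same integral
of its positive part. We apply it to three functions, in which~$a$ stands for a
suitable constant.
\begin{itemize}
\item For~$aw-v$, it shows that~$v/w$ is bounded.
\item For~$w-a$, it shows that the weighted integrals of~$w$ grow like a power
as the scale decreases.
\item For~$\pm(v-aw)$, it bounds the oscillation of~$v/w$ in a ball by the
increase of this oscillation on larger balls. The H\"older estimate follows by
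absorbing one term.
\end{itemize}
Since the lemma allows changes of sign, it takes the place of the two boundary
Harnack inequalities in~\cite[Lemmata~2.3 and~3.4]{DSV26}, of the barrier
argument in~\cite[Lemma~3.1]{DSV26}, and of the local boundedness estimate
quoted in the proof of~\cite[Lemma~3.4]{DSV26}. The commutator estimate, the
dichotomy, the rescaled equations and the induction over scales
in~\cite{DSV26} are no longer needed.

Several ideas come from earlier work. From~\cite{DSV26} we keep the plan of
bounding the ratio before estimating its oscillation, and the idea of deriving
the growth of weighted integrals from interior balls. The description
of~$\partial E$ as a graph over the obstacle, with a truncated kernel, is
in~\cite{CDS16}. The favorable sign of the far-away contribution to the equation
for the vertical component of the normal was found in~\cite[Theorem~1.3]{CC19}.

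Nonlocal boundary Harnack principles go back to Bogdan~\cite{Bog97}. The linear
results closest to ours are those of Ros-Oton and Serra~\cite{RS19}, who treat
nonnegative solutions with small right-hand sides, also for nonsymmetric kernels.
They use two half Harnack inequalities, a homogeneous subsolution in a cone, and
an iteration. The proof of Lemma~\ref{KEY} merges the devices behind the two half
Harnack inequalities into a single contact argument: a barrier that blows up at
the boundary of a ball, as in~\cite[Theorem~5.1]{CS11}, and the weighted integral
that the operator detects at a contact point, as in~\cite{Sil06}
and~\cite[Theorem~2.2]{RS19}. Its statement is an integral variant of the
``almost positivity'' lemmata used in obstacle problems. For these, and for the
use of an almost extremal scale, see e.g.~\cite{CROS17}.

Section~\ref{SLIP} contains the Lipschitz estimate and Section~\ref{SHOL} the
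H\"older estimate.

\section{The Lipschitz estimate for the trace near a jump}\label{SLIP}

From now on, $B_r(p)$ is a ball in~$\R^n$, $B_r:=B_r(0)$,
and~$x=(\hat x,x_n)\in\R^{n-1}\times\R$. We write~$z^\pm:=\max\{\pm z,0\}$.
The positive constants~$C$ and~$c$ depend only on~$n$, $s$ and~$\alpha$, and may
change from line to line. We may assume that~$s<\alpha\le\frac{1+s}2$.

\subsection{The equation for the graph over the wall}

Changing the signs of~$u_E$ and~$u_0$ if necessary, we suppose
that~$u(x_0)>u_0(x_0)$. After a translation and a horizontal rotation, $X_0=0$
and~$e_n$ is the inner normal of~$\Omega$ at~$x_0$.

Since~$u_0$ is continuous, $E\cap\mathcal B\subseteq\cC$ for a small
ball~$\mathcal B$ centered at the origin. Thus~(II) applies to~$G:=E^c$
and~$\mathcal O:=\R^{n+1}\setminus\overline\cC$. Near the origin, $\partial E$ is
therefore a $C^{1,\alpha}$ hypersurface. It lies in~$\overline\cC$, so it is
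tangent to~$\partial\cC$ at the origin. After a dilation, in the
box~$Q:=\{(\hat x,t,x_n):\ x\in B_{10},\ |t|<10\}$ we have
$$\cC=\{t>g(\hat x)\}\qquad\text{and}\qquad E=\{t>f(x)\},$$
where
$$f\ge g,\qquad f(0)=g(0)=0,\qquad \|\nabla f\|_{C^{0,\alpha}}\le1,
\qquad\|\nabla g\|_{C^{1,\alpha}}\le1.$$
Note that the last variable~$x_n$ of~$f$ is the height. Since~$E$ is a subgraph,
$f$ is nondecreasing in~$x_n$. We set
$$F(x):=(\hat x,f(x),x_n),\qquad U(x):=f(x)-g(\hat x),\qquad
D:=\{x\in B_{10}:\ U(x)>0\}.$$
We also fix~$i\in\{1,\dots,n-1\}$ and define
$$v:=\partial_iU\qquad\text{and}\qquad w:=\partial_nU=\partial_nf.$$

If~$x\in D$, then~$F(x)\in\partial E\cap\cC$, that is, $u(\hat x,f(x))=x_n$.
Differentiating in~$x_n$ gives~$\partial_nu\cdot w=1$. Hence~$w>0$ in~$D$,
and~$f\in C^\infty(D)$ by~(I) and the implicit function theorem. Outside~$D$,
the nonnegative $C^1$ function~$U$ vanishes, and so does its gradient. In summary,
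\begin{equation}\label{BASIC}
|v|\le2,\qquad 0\le w\le1,\qquad w>0\ \text{ in }D,\qquad
v=w=0\ \text{ in }B_{10}\setminus D.
\end{equation}
The origin is a limit of points of~$\partial E\cap\cC$,
so~$m:=\int_{B_2}w>0$. The ratio to be studied is
$$h:=\frac vw\qquad\text{in }D.$$

For~$x\in B_1$, let
$$\cL\phi(x):=\pv\int_{B_2}\big(\phi(y)-\phi(x)\big)K(x,y)\,dy,
\qquad K(x,y):=|F(x)-F(y)|^{-N},$$
where the principal value is taken by removing balls centered at~$x$. We have
$$c\,|x-y|^{-N}\le K(x,y)\le|x-y|^{-N}.$$
The next standard estimate controls all the principal values below.

\begin{lemma}\label{PV}
Let~$k\in C^1(\R^{n+1}\setminus\{0\})$ be even,
with~$|k(Z)|+|Z|\,|\nabla k(Z)|\le C|Z|^{-N}$.
If~$B_\rho(x)\subseteq B_2$ and~$\phi\in C^{1,\alpha}(B_\rho(x))$, then
$$\left|\pv\int_{B_\rho(x)}\big(\phi(y)-\phi(x)\big)\,k\big(F(y)-F(x)\big)\,dy\right|
\le C\rho^{\alpha-s}\,\|\nabla\phi\|_{C^{0,\alpha}(B_\rho(x))}.$$
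\end{lemma}

\begin{proof}
Write~$y=x+\xi$. The segment joining~$F(y)-F(x)$ to~$DF(x)\xi$ has length at
most~$|\xi|^{1+\alpha}$ and distance at least~$|\xi|$ from the origin. Hence the
integrand differs from the odd function~$(\nabla\phi(x)\cdot\xi)\,k(DF(x)\xi)$ by
at most~$C\|\nabla\phi\|_{C^{0,\alpha}}|\xi|^{\alpha-s-n}$. Since~$\alpha>s$, it
remains to integrate this bound over~$B_\rho$.
\end{proof}

\begin{lemma}\label{EQ}
In~$D\cap B_1$, we have
$$|\cL v|+|\cL w|\le C\qquad\text{and}\qquad\cL w\le Cw.$$
\end{lemma}

\begin{proof}
Let~$\zeta$ be a smooth, radial, radially nonincreasing function on~$\R^{n+1}$,
equal to~$1$ for~$|Z|\le5$ and to~$0$ for~$|Z|\ge6$. For~$\epsilon\in(0,1)$, set
$$k_0(Z):=\frac{\zeta(Z)}{|Z|^N},\qquad
k_\epsilon(Z):=\frac{\zeta(Z)-\zeta(Z/\epsilon)}{|Z|^N},\qquad
\Psi:=\sigma*\frac{1-\zeta}{|\cdot|^N}.$$
The last kernel is smooth and belongs to~$W^{1,1}(\R^{n+1})$. Moreover,
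$\sigma$ is nondecreasing in~$X_{n+1}$, because~$E$ is a subgraph.
Thus~$\Psi\in C^1(\R^{n+1})$, with
\begin{equation}\label{PSI}
|\nabla\Psi|\le C\qquad\text{and}\qquad\partial_{X_{n+1}}\Psi\ge0.
\end{equation}
The function~$1-\zeta(Z/\epsilon)$ is an average of the
cutoffs~$\chi_{\{|Z|>\lambda\epsilon\}}$, with~$\lambda\in[5,6]$.
So~\eqref{EL} gives that~$(\sigma*k_\epsilon)\circ F\to-\Psi\circ F$ pointwise
in~$D\cap B_1$, as~$\epsilon\searrow0$.

Let~$x\in D\cap B_1$. The function~$k_\epsilon(\cdot-F(x))$ is smooth and
supported in~$Q$. By the divergence theorem,
$$\nabla(\sigma*k_\epsilon)(F(x))=2\int_{B_{10}}
\big(\nabla_{\hat y}f(y),\,-1,\,\partial_nf(y)\big)\,k_\epsilon\big(F(y)-F(x)\big)\,dy.$$
Taking the scalar product with~$\partial_jF(x)$, for~$j\in\{1,\dots,n\}$, we find
$$\partial_j\big((\sigma*k_\epsilon)\circ F\big)(x)=2\int_{B_{10}}
\big(\partial_jf(y)-\partial_jf(x)\big)\,k_\epsilon\big(F(y)-F(x)\big)\,dy.$$
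Since~$f$ is smooth in~$D$, Lemma~\ref{PV} with~$k:=k_0-k_\epsilon$
and~$\rho:=6\epsilon$ shows that the right-hand side converges locally uniformly
in~$D\cap B_1$. Therefore
\begin{equation}\label{DIFF}
2\pv\int_{B_{10}}\big(\partial_jf(y)-\partial_jf(x)\big)\,k_0\big(F(y)-F(x)\big)\,dy
=-\partial_j(\Psi\circ F)(x).
\end{equation}

The kernel in~\eqref{DIFF} equals~$K(x,y)$ if~$y\in B_2$, and takes values
in~$[0,1]$ otherwise. Hence~$|\cL\partial_jf|\le C$, by~\eqref{PSI}.
Lemma~\ref{PV} with~$\rho:=1$ also gives~$|\cL\partial_ig|\le C$ in~$B_1$, and the
first claim follows.

For~$j=n$, the right-hand side of~\eqref{DIFF} is
$$-\partial_{X_{n+1}}\Psi(F(x))-w(x)\,\partial_{X_n}\Psi(F(x))\le Cw(x).$$
Since~$w\ge0$, the integral over~$B_{10}\setminus B_2$ is at least~$-Cw(x)$.
This proves the second claim.
\end{proof}

\subsection{An inequality for supersolutions that change sign}

For~$p\in B_1$ and~$r>0$, we consider the weighted integral
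$$T_{p,r}(\phi):=\int_{B_2}\frac{\phi(y)}{\max\{r,|y-p|\}^{N}}\,dy.$$

\begin{lemma}\label{KEY}
Let~$B_r(p)\subseteq B_1$, $A\ge0$ and~$z\in C(\overline{B_2})$, with~$z(p)<0$.
Assume that, in the open set~$\{z<0\}\cap B_r(p)$, the function~$z$ is locally of
class~$C^{1,\alpha}$ and satisfies~$\cL z\le A$.

Then,
$$T_{p,r}(z^+)\le C\,\big(T_{p,r}(z^-)+A\big).$$
\end{lemma}

\begin{proof}
Let~$I:=T_{p,r}(z^-)>0$ and, for~$x\in B_r(p)$,
$$\psi(x):=I\,r^{1+s}\left[\Big(1-\frac{|x-p|^2}{r^2}\Big)^{-2n-1}-1\right].$$
This function is nonnegative, vanishes at~$p$, and diverges
on~$\partial B_r(p)$. Hence~$z^--\psi$ attains a positive maximum over~$B_r(p)$
at some point~$q$. In particular, $z^-(q)>\psi(q)\ge0$, and~$z^+$ vanishes
near~$q$. Since~$|y-q|\le2\max\{r,|y-p|\}$, we obtain
\begin{equation}\label{PLUS}
c\,T_{p,r}(z^+)\le\cL z^+(q)=\cL z(q)+\cL z^-(q)\le A+\cL z^-(q).
\end{equation}
It is thus enough to show that~$\cL z^-(q)\le CI$.

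Set
$$d:=1-\frac{|q-p|^2}{r^2}\in(0,1]\qquad\text{and}\qquad\rho:=\frac{rd^2}4.$$
Since~$r-|q-p|\ge rd/2$, we have~$B_{2\rho}(q)\subseteq B_r(p)$.
In~$B_\rho(q)$, we have~$1-|x-p|^2/r^2\ge d/2$, and
so~$|\nabla\psi|+\rho|D^2\psi|\le CIr^sd^{-2n-2}$. The same bound then holds
for~$\rho^\alpha\|\nabla\psi\|_{C^{0,\alpha}(B_\rho(q))}$.
As~$z^--z^-(q)\le\psi-\psi(q)$ in this ball, Lemma~\ref{PV} yields
$$\pv\int_{B_\rho(q)}\big(z^-(y)-z^-(q)\big)K(q,y)\,dy
\le CI\rho^{-s}r^sd^{-2n-2}\le CId^{-2N}.$$
If~$|y-q|\ge\rho$, then~$\max\{r,|y-p|\}\le r+|y-q|\le5d^{-2}|y-q|$. Hence
$$\int_{B_2\setminus B_\rho(q)}z^-(y)K(q,y)\,dy\le CId^{-2N}.$$
Finally, integrating only over~$B_{2\rho}(q)\setminus B_\rho(q)$,
$$z^-(q)\int_{B_2\setminus B_\rho(q)}K(q,y)\,dy\ge\frac{c\,\psi(q)}{\rho^{1+s}}
\ge cI\,\frac{d^{-2n-1}-1}{d^{2+2s}}\ge cId^{-2N}\Big(\frac1d-1\Big).$$
These three estimates give
$$\cL z^-(q)\le I\,d^{-2N}\Big(C-\frac cd\Big).$$
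The factor multiplying~$I$ is negative for small~$d$, so it is bounded from above
for~$d\in(0,1]$. In view of~\eqref{PLUS}, the proof is complete.
\end{proof}

\begin{corollary}\label{LIP}
We have~$|h|\le C/m$ in~$D\cap B_{1/2}$.
\end{corollary}

\begin{proof}
Let~$p\in D\cap B_{1/2}$ and suppose that~$0<a<h(p)$. The function~$z:=aw-v$ is
negative at~$p$. By~\eqref{BASIC}, the set~$\{z<0\}$ is contained in~$D$,
and~$aw<v\le2$ there. So, by Lemma~\ref{EQ},
$$\cL z\le Caw+C\le C\qquad\text{in }\{z<0\}\cap B_1.$$
Since~$z^-\le2$ and~$aw\le z^++2$, Lemma~\ref{KEY} with~$r:=1/2$
gives~$a\,T_{p,1/2}(w)\le C$, whence~$am\le C$. Thus~$h(p)\le C/m$. The same
argument applies to~$-v$.
\end{proof}

By Lemma~\ref{LEVEL}, this already shows that~$\Gamma$ is Lipschitz near~$X_0$.

\section{The H\"older estimate for the slope of the trace and proof of
Theorem~\ref{THM}}\label{SHOL}

In Sections~\ref{SGROW} and~\ref{SOSC}, we fix~$p\in D\cap B_{1/4}$
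and~$\delta$, $r_0\in(0,1/4]$ such that
\begin{equation}\label{BALL}
D\cap B_r(p)\text{ contains a ball of radius }2\delta r,
\text{ for every }r\in(0,r_0].
\end{equation}
This condition will follow from the Lipschitz estimate. The letter~$M$ denotes
constants that may depend on~$n$, $s$, $\alpha$, $m$, $\delta$ and~$r_0$, but not
on~$p$ or~$r$. We write
$$T(r):=T_{p,r}(w).$$
We will use the following consequence of the triangle inequality:
\begin{equation}\label{SHIFT}
T_{p,r}(\phi)\le2^N\,T_{y,r'}(\phi)\qquad
\text{if }\phi\ge0,\quad|y-p|\le r,\quad0<r'\le r.
\end{equation}
When~$r'=r$, the roles of~$p$ and~$y$ can be exchanged.

\subsection{Growth of the weighted integrals}\label{SGROW}

\begin{lemma}\label{GROW}
There exists~$\beta\in(0,1)$, depending only on~$n$, $s$, $\alpha$ and~$\delta$,
such that~$r^\beta T(r)$ is nonincreasing for~$r\in(0,r_0]$.
\end{lemma}

\begin{proof}
Let~$B_{2\delta r}(p')\subseteq D\cap B_r(p)$ and~$y\in B_{\delta r}(p')$. The
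function~$z:=w-2w(y)$ is negative at~$y$, and Lemma~\ref{EQ}
gives~$\cL z\le Cw(y)$ in~$\{z<0\}\cap B_{\delta r}(y)$. Moreover,
$z^-\le2w(y)$ and~$w\le z^++2w(y)$. By~\eqref{SHIFT} and Lemma~\ref{KEY},
$$T(r)\le2^NT_{y,\delta r}(w)\le Cw(y)\big(T_{y,\delta r}(1)+1\big)
\le C(\delta r)^{-1-s}w(y).$$
Averaging over~$y\in B_{\delta r}(p')$, we get
$$T(r)\le C(\delta r)^{-N}\int_{B_r(p)}w.$$
On the other hand, differentiation under the integral sign gives
$$-rT'(r)=Nr^{-N}\int_{B_r(p)}w.$$
Therefore~$rT'(r)+\beta T(r)\le0$, with~$\beta:=c\,\delta^N$.
\end{proof}

\subsection{Oscillation of the ratio}\label{SOSC}

\begin{proposition}\label{OSC}
There exists~$\gamma\in(0,1)$, depending only on~$n$, $s$, $\alpha$ and~$\delta$,
such that
$$\omega(r):=\osc_{D\cap\overline{B_r(p)}}h\le Mr^\gamma
\qquad\text{for all }r\in(0,r_0].$$
\end{proposition}

\begin{proof}
We first show that, for all~$r\in(0,r_0]$,
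\begin{equation}\label{MAIN}
\omega(r)\,T(r)\le C\int_{B_{r_0}(p)\setminus B_r(p)}
\big(\omega(|x-p|)-\omega(r)\big)\frac{w(x)}{|x-p|^N}\,dx+M.
\end{equation}

Let~$a$ and~$b$ be the infimum and the supremum of~$h$
in~$D\cap\overline{B_r(p)}$. By Corollary~\ref{LIP}, $|a|+|b|\le M$.
If~$a<a'<a+1$, the function~$z:=v-a'w$ is negative at
some~$y\in\overline{B_r(p)}$. It vanishes outside~$D$, and~$|\cL z|\le M$
in~$D\cap B_1$ by Lemma~\ref{EQ}. We apply Lemma~\ref{KEY} in~$B_r(y)$, move the
center of both weights to~$p$ by~\eqref{SHIFT}, and let~$a'\searrow a$. This and
the same argument at the supremum give
\begin{align*}
T_{p,r}\big((v-aw)^+\big)&\le C\,T_{p,r}\big((v-aw)^-\big)+M,\\
T_{p,r}\big((bw-v)^+\big)&\le C\,T_{p,r}\big((bw-v)^-\big)+M.
\end{align*}
We add these inequalities. The sum of the two positive parts is at
least~$(b-a)w=\omega(r)w$. The sum of the two negative parts vanishes
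outside~$D$ and equals~$w\operatorname{dist}(h,[a,b])$ in~$D$. In particular, it
vanishes in~$B_r(p)$. It is bounded by~$M$, so the region outside~$B_{r_0}(p)$
contributes at most~$M$. For~$x\in D$ with~$r\le|x-p|<r_0$, the number~$h(x)$ and
the interval~$[a,b]$ lie in a common interval of length~$\omega(|x-p|)$, so that
$$\operatorname{dist}\big(h(x),[a,b]\big)\le\omega(|x-p|)-\omega(r).$$
This proves~\eqref{MAIN}.

Now take~$\beta$ from Lemma~\ref{GROW}, let~$\gamma\in(0,\beta)$
and~$\tau\in(0,r_0)$, and set
$$S:=\sup_{t\in[\tau,r_0]}\frac{\omega(t)}{t^\gamma}<+\infty.$$
For~$\tau\le r\le t\le r_0$,
$$\omega(t)-\omega(r)\le S\,(t^\gamma-r^\gamma)+\big(Sr^\gamma-\omega(r)\big),$$
and the last term is nonnegative. By Fubini's theorem and Lemma~\ref{GROW},
$$\int_{B_{r_0}(p)\setminus B_r(p)}\big(|x-p|^\gamma-r^\gamma\big)
\frac{w(x)}{|x-p|^N}\,dx\le\int_r^{r_0}\gamma t^{\gamma-1}T(t)\,dt
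\le\frac{\gamma}{\beta-\gamma}\,r^\gamma T(r).$$
The same lemma gives~$r^\gamma T(r)\ge r_0^\beta T(r_0)\ge c\,r_0\,m$. Hence,
dividing~\eqref{MAIN} by~$r^\gamma T(r)$,
$$\frac{\omega(r)}{r^\gamma}\le\frac{C\gamma}{\beta-\gamma}\,S
+C\Big(S-\frac{\omega(r)}{r^\gamma}\Big)+M\qquad\text{for all }r\in[\tau,r_0].$$
We choose~$\gamma$ so that~$\frac{C\gamma}{\beta-\gamma}=\frac12$. Along a
sequence of radii for which~$\omega(r)/r^\gamma\to S$, we
obtain~$S\le\frac S2+M$. Thus~$S\le2M$, independently of~$\tau$.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{THM}]
Let~$\rho_0$, $\varphi_\epsilon$ and~$P_\epsilon$ be as in Lemma~\ref{LEVEL}.
The index~$i$ was arbitrary. So, by Lemma~\ref{LEVEL}(i) and
Corollary~\ref{LIP}, the functions~$\varphi_\epsilon$ have a common Lipschitz
constant~$\Lambda\le C/m$ in~$\{|\hat x|<\rho_0\}$.

Let~$r_0:=\rho_0/2$ and~$p:=P_\epsilon(\hat x)$, with~$|\hat x|<\rho_0/2$
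and~$0<\epsilon<\rho_0$. For~$r\le r_0$, the ball with center~$p+\frac r2e_n$ and
radius~$\frac{r}{2(1+\Lambda)}$ lies in~$B_r(p)$ and above the graph
of~$\varphi_\epsilon$. By Lemma~\ref{LEVEL}(ii), it is contained in~$D$.
Thus~\eqref{BALL} holds with~$\delta:=\frac1{4(1+\Lambda)}$.

Since~$\partial_i\varphi_\epsilon=-h\circ P_\epsilon$ and~$P_\epsilon$ is
$(1+\Lambda)$-Lipschitz, Proposition~\ref{OSC} for nearby points and
Corollary~\ref{LIP} for distant ones give
\begin{equation}\label{FINAL}
|\nabla\varphi_\epsilon(\hat x)-\nabla\varphi_\epsilon(\hat y)|
\le M|\hat x-\hat y|^\gamma\qquad\text{if }|\hat x|,\,|\hat y|<\rho_0/2,
\end{equation}
with~$M$ independent of~$\epsilon$. By the Arzel\`a--Ascoli theorem and
Lemma~\ref{LEVEL}(iii), $\varphi_0$ is of class~$C^{1,\gamma}$ near the origin.
Hence so is~$\Gamma$ near~$X_0$.

It remains to remove the dependence of~$\gamma$ on~$\Lambda$.
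Let~$|\hat x|<\rho_0/4$, and let~$e$ be the upward unit normal to the graph
of~$\varphi_\epsilon$ at~$p$. By~\eqref{FINAL}, the
ball~$B_{r/4}(p+\frac r2e)$ lies above this graph for all~$r$ below a threshold
independent of~$\epsilon$ and~$\hat x$. So~\eqref{BALL} holds with~$\delta:=1/8$
and a smaller~$r_0$. Applying Proposition~\ref{OSC} with these values, we
obtain an exponent that depends only on~$n$, $s$ and~$\alpha$.
\end{proof}

\appendix

\section{The trace as a limit of level sets}\label{APP}

Here we record the elementary link between the ratio~$h$ and the trace, which
plays the role of~\cite[Lemma~A.1]{DSV26}. In the coordinates of
Section~\ref{SLIP}, for small~$|\hat x|$ and small~$\epsilon\ge0$, set
$$\varphi_\epsilon(\hat x):=u\big(\hat x,g(\hat x)+\epsilon\big)
\qquad\text{and}\qquad P_\epsilon(\hat x):=\big(\hat x,\varphi_\epsilon(\hat x)\big).$$

\begin{lemma}\label{LEVEL}
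There exists~$\rho_0\in(0,1/8)$ such that, for~$|\hat x|<\rho_0$
and~$0<\epsilon<\rho_0$:
\begin{itemize}
\item[(i)] $P_\epsilon(\hat x)\in D\cap B_{1/4}$
and~$\partial_i\varphi_\epsilon(\hat x)=-h(P_\epsilon(\hat x))$;
\item[(ii)] every point~$(\hat x,x_n)\in B_1$
with~$x_n\ge\varphi_\epsilon(\hat x)$ belongs to~$D$;
\item[(iii)] $\varphi_\epsilon\to\varphi_0$ uniformly as~$\epsilon\searrow0$,
and~$\hat x\mapsto(\hat x,g(\hat x),\varphi_0(\hat x))$ parameterizes~$\Gamma$
near~$X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since~$u$ is continuous and~$u(0)=0$, we can choose~$\rho_0$ so
that~$|\varphi_\epsilon(\hat x)|<1/8$ in the stated range. The
point~$(\hat x,g(\hat x)+\epsilon,\varphi_\epsilon(\hat x))$ then lies
on~$\partial E\cap Q$, which means that
$$U\big(\hat x,\varphi_\epsilon(\hat x)\big)=\epsilon.$$
This identity and its derivative in~$x_i$ give~(i). It also gives~(ii),
because~$U$ is nondecreasing in~$x_n$. Claim~(iii) follows from the uniform
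continuity of~$u$ and the definition of~$\Gamma$.
\end{proof}

The uniform continuity of~$u_E$ is stated in~\cite{DSV16} for domains of
class~$C^{1,1}$. For a minimizing subgraph, our proof only requires that the
limit of~$u_E$ at~$x_0$ from inside~$\Omega$ exist. Indeed, continuity at the
other boundary points enters only in~(iii). The functions~$\varphi_\epsilon$ are
equi-Lipschitz by Corollary~\ref{LIP}, and monotone in~$\epsilon$ by the last
display. They therefore converge uniformly, which gives this continuity
near~$x_0$.

\end{document}
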